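\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
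\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\dd}{\mathtt d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title{On the characterization of trace class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally compact group is trace class (resp.\ CCR) if its test functions act by trace class (resp.\ compact) operators in all irreducible unitary representations. We prove that the two notions coincide for Lie groups, including those with infinitely many components, and that both amount to the type~I property together with an eigenvalue condition on the adjoint action. This solves the problem of Deitmar and van Dijk of characterizing trace class groups in the case of Lie groups. In every irreducible representation of such a group $G$, the Laplacian satisfies the Weyl bound of a compact manifold of dimension $\dim G$, so that all characters are distributions of order at most $\dim G+2$. Moreover, $G$ is unimodular. Finally we show that the equivalence fails for general locally compact groups, by constructing a one-dimensional solvable CCR group which is not trace class.
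\end{abstract}

\section*{Introduction}

A unitary representation $(\pi,\cH)$ of a locally compact group $G$ is called {\it trace class} if $\pi(f)$ is a trace class operator for every test function $f\in C_c^\infty(G)$ in the sense of Bruhat (see \cite[\S 1]{DD16}). It then has a distribution character $\theta_\pi(f)=\tr\pi(f)$. It is called {\it CCR} if all these operators are compact. The group $G$ is {\it trace class}, resp.\ {\it CCR}, if all its irreducible unitary representations are.

For a single representation of a Lie group, both properties can be read off from the Laplacian $\Delta$. By \cite[Thms.~1.3, 1.4]{DNSZ15}, $\pi$ is CCR if and only if $(\1-\overline{\dd\pi(\Delta)})^{-1}$ is compact, and trace class if and only if some power of this operator is trace class. The present paper is concerned with the question of which {\it groups} are trace class. Connected semisimple groups are, by Harish-Chandra, and connected nilpotent groups are, by Kirillov. Deitmar and van Dijk \cite{DD16} asked for a general criterion, and also whether every trace class group is unimodular. Bekka and Echterhoff \cite{BE21} found a criterion for algebraic groups over local fields of characteristic zero.

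We settle both questions for Lie groups. Write $\fr$ for the radical of the Lie algebra $\g$ of $G$, and $\fc$ for the Lie algebra of the largest torus in the center of the identity component $G_0$. By Theorem~\ref{thm:main}, the following are equivalent:
\begin{itemize}
\item $G$ is trace class.
\item $G$ is CCR.
\item $G$ is of type I and, for every $g\in G$, all eigenvalues of $\Ad(g)$ on $\fr/\fc$ have modulus one.
\item In every irreducible unitary representation, $-\overline{\dd\pi(\Delta)}$ has discrete spectrum with $O(R^{\dim G})$ eigenvalues below $R^2$.
\end{itemize}
The last condition is the bound that Weyl's law would give if $\pi$ occurred in $L^2(G/\Gamma)$ for a uniform lattice $\Gamma$, although $G$ need not have a lattice. It was shown in \cite{DNSZ15} that every distribution character has finite order. For trace class groups we obtain a bound on this order which depends only on the dimension.

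The main point is to turn compactness, which carries no rate, into a polynomial estimate. We attach to $\pi$ a family of representations of a compact extension of a nilpotent group. This family is parametrized by a subgroup of an abelian Lie group, and compactness forces the subgroup to be discrete. A sum over it is then dominated by an integral, which Kirillov's character formula converts into the volume of a ball in an orbit of a unipotent group.

Section~\ref{sec:3} shows the limits of the theorem. A single irreducible CCR representation of a connected Lie group need not be trace class (Example~\ref{ex:rep}). More surprisingly, there is a locally compact CCR group which is not trace class (Theorem~\ref{thm:counter}), although no such group can be almost connected or totally disconnected.

{\bf Notation:} Lie groups are finite dimensional and second countable, tori are compact, and representations are unitary. We write $B_1(\cH)$ and $K(\cH)$ for the trace class and the compact operators, and $\widehat G$ for the unitary dual with the Fell topology. Automorphisms act on representations by $\gamma\pi:=\pi\circ\gamma^{-1}$. Zariski closures are groups of real points, and identity components refer to the Lie group topology. The relation $f(R)\ll g(R)$ means that $f(R)\le c\,g(R)$ for all $R\ge1$ and some constant~$c$.

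\section{Weyl bounds for irreducible representations}\label{sec:1}

Let $G$ be a Lie group. We fix a scalar product on $\g$ with orthonormal basis $X_1,\dots,X_n$ and put $\Delta:=\sum_jX_j^2$. For a representation $\pi$, let $N_\pi(R)$ be the rank of the spectral projection of $-\overline{\dd\pi(\Delta)}$ for $[0,R^2]$. By the min-max principle, $N_\pi(R)$ is the supremum of the dimensions of the spaces of $C^1$-vectors on which
\[ q_\pi(v):=\sum_j\|\overline{\dd\pi}(X_j)v\|^2\le R^2\|v\|^2. \]
The results of \cite{DNSZ15} quoted above say that $\pi$ is CCR if and only if $N_\pi$ is finite, and trace class if and only if $N_\pi$ is polynomially bounded.

The function $N_\pi$ is additive in $\pi$ and depends only on the pullback of $\pi$ to the universal covering group $\widetilde G_0$. A change of scalar product changes $R$ by at most a constant factor. For an automorphism $\gamma$, a unitary character $\chi$, and an outer tensor product, we have
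\begin{gather}
N_{\gamma\pi}(R)\le N_\pi(\|\gamma\|R),\qquad N_{\pi\otimes\chi}(R)\le N_\pi(R+|\dd\chi|),\label{eq:move}\\
N_{\pi_1\boxtimes\pi_2}(R)\le N_{\pi_1}(R)N_{\pi_2}(R)\le N_{\pi_1\boxtimes\pi_2}(\sqrt2R),\label{eq:prod}
\end{gather}
where $\|\gamma\|$ is the operator norm on $\g$.

A group of linear maps of a finite dimensional real vector space is {\it distal} if all eigenvalues of its elements have modulus one. An irreducible distal group is bounded, because its traces are bounded and the trace form is non-degenerate on the simple algebra it spans (cf.\ \cite{CG74}). Hence a distal group preserves a scalar product on each factor of a composition series, and so does its Zariski closure. The identity component of this closure therefore has the form $U\rtimes K$, where $U$ is the unipotent radical and $K$ is compact.

\begin{lem}\label{lem:ss}
If $\sigma$ is an irreducible representation of a connected semisimple Lie group $S$, then $N_\sigma(R)\ll R^{\dim S}$.
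\end{lem}

\begin{proof}
Let $Z$ be the center of $S$, let $\omega$ be the central character of $\sigma$, and let $K\supseteq Z$ be such that $K/Z$ is maximal compact in $S/Z$. By \cite[Thm.~4]{HC54}, there is an integer $c$ such that each $\delta\in\widehat K$ occurs in $\sigma|_K$ at most $c\dim\delta$ times. Thus $\sigma|_K$ embeds in $c$ copies of $\Ind_Z^K\omega$. The latter acts on the sections of a line bundle over the compact manifold $K/Z$, where the Laplacian of $K$ is elliptic. Weyl's law gives $N_\sigma(R)\le N_{\sigma|_K}(R)\ll R^{\dim K}$.
\end{proof}

For a simply connected nilpotent Lie group $M$ and a coadjoint orbit $\cO\subseteq\fm^*$, let $\rho_\cO\in\widehat M$ be the associated representation. Kirillov's formula (\cite{Ki62}, \cite[\S4.2]{CG90}) reads
\[ \tr\rho_\cO(f)=\int_\cO\int_\fm f(\exp X)e^{i\ell(X)}\,dX\,d\mu_\cO(\ell),\qquad f\in C_c^\infty(M). \]
The canonical measures $\mu_\cO$ and the correspondence $\cO\mapsto\rho_\cO$ are compatible with automorphisms and with twisting by characters, which translates the orbits.

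\begin{lem}\label{lem:kir}
Let $H$ be a Lie group and $M$ a closed, normal, simply connected nilpotent subgroup such that $H/M$ is compact. For every $k\in\mathbb N$ we have, uniformly in the coadjoint orbit $\cO\subseteq\fm^*$,
\[ N_{\Ind_M^H\rho_\cO}(R)\ll R^{\dim H/M}\int_\cO(1+|\ell|/R)^{-k}\,d\mu_\cO(\ell). \]
\end{lem}

\begin{proof}
Put $\Pi:=\Ind_M^H\rho_\cO$. Fix a non-zero function $0\le\varphi\in C_c^\infty(\fh)$ supported in the unit ball, and a sufficiently small $\varepsilon_0\le\frac12$. For $\varepsilon=\varepsilon_0/R$, let $\varphi_\varepsilon\in C_c^\infty(H)$ be the multiple of $\exp X\mapsto\varphi(X/\varepsilon)$ with integral one. If $q_\Pi(v)\le R^2\|v\|^2$, then $\|\Pi(\varphi_\varepsilon)v-v\|\le\frac12\|v\|$. With $f_\varepsilon:=\varphi_\varepsilon*\varphi_\varepsilon^*$ we obtain
\[ N_\Pi(R)\le4\tr\Pi(f_\varepsilon)=4\int_{H/M}\tr\rho_\cO\big(m\mapsto f_\varepsilon(hmh^{-1})\big)\,dh. \]
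The equality is the formula for induced characters (see \cite[Thm.~2.1]{vD19}); both groups are unimodular.

The map $(X,Y)\mapsto\varepsilon^{-1}\log(\exp\varepsilon X\exp\varepsilon Y)$ extends smoothly to $\varepsilon=0$. Hence the functions
\[ F_{\varepsilon,h}(X):=\varepsilon^{\dim H}f_\varepsilon(\exp(\varepsilon\Ad(h)X)),\qquad X\in\fm, \]
form a bounded subset of $C_c^\infty(\fm)$ when $\varepsilon\le\varepsilon_0$ and $h$ stays in a compact set. Their Fourier transforms are thus bounded by a fixed multiple of $(1+|\ell|)^{-k}$. By Kirillov's formula, the integrand above equals $\varepsilon^{-\dim H/M}\int_\cO\widehat F_{\varepsilon,h}(\varepsilon\ell)\,d\mu_\cO(\ell)$, and the assertion follows.
\end{proof}

\begin{lem}\label{lem:vol}
Let $E=E_1\oplus\dots\oplus E_s$ be an orthogonal sum of Euclidean spaces. Let $\mathcal T$ be the group of affine maps of $E$ whose linear part is block lower triangular with orthogonal diagonal blocks, and $\mathcal U$ the subgroup in which these blocks are identities. If $\nu$ is an invariant measure on an orbit of a connected Lie subgroup $W\subseteq\mathcal U$ and $k>\dim E$, then
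\[ \int(1+|\gamma x|/R)^{-k}\,d\nu(x)\ll R^{\dim E}\quad\text{uniformly in }\gamma\in\mathcal T. \]
\end{lem}

\begin{proof}
Multiplying $\gamma$ on the left by an orthogonal map, we may assume $\gamma\in\mathcal U$. Choose orthonormal coordinates adapted to the decomposition. By the parametrization of unipotent orbits (\cite[\S3.1]{CG90}), there is a set $e$ of indices with the following properties. The map $x\mapsto(x_j)_{j\in e}$ is a bijection of the orbit onto $\R^e$ which carries $\nu$ to a multiple of Lebesgue measure, and on the orbit each $x_i$ is a polynomial in the $x_j$ with $j\in e$, $j\le i$.

Now $(\gamma x)_j-x_j$ depends only on $x_1,\dots,x_{j-1}$. So the condition $|\gamma x|\le R$ confines each $x_j$, $j\in e$, to an interval of length $2R$ determined by the preceding ones. Fubini's Theorem gives $\nu\{x:|\gamma x|\le R\}\ll R^{|e|}$ uniformly in $\gamma$, and we sum over dyadic shells.
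\end{proof}

For a representation $\pi$ of a $C^*$-algebra $\mathfrak A$, put $J_\pi:=\pi^{-1}(K(\cH))$. We say that $\pi$ has {\it enough compact operators} if $J_\pi$ acts non-degenerately, and we apply this to groups through their $C^*$-algebras. The property passes to subrepresentations. It implies that $\pi$ is a direct sum of irreducible representations $\sigma$ with finite multiplicities and that $\pi(J_\pi)$ is the $c_0$-sum of the algebras $K(\cH_\sigma)$ (cf.\ \cite[4.7.20, 5.4.13]{Di77}). In particular, the constituents of $\pi$ form a {\it discrete subspace} of $\widehat{\mathfrak A}$.

\begin{lem}\label{lem:ideal}
Let a compact group $T$ act continuously on $\mathfrak A$, and let $\Gamma$ be a group of automorphisms of $\mathfrak A$ commuting with $T$. Let $\pi$ be the direct sum of the elements of a $\Gamma$-orbit in $\widehat{\mathfrak A}$, and assume $\pi(J_\pi)\ne0$. Then $J_\pi$ contains a $T$-invariant closed ideal $J$ on which $\pi$ is non-degenerate. In particular, $\pi$ has enough compact operators.
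\end{lem}

\begin{proof}
Let $F\subseteq\widehat{\mathfrak A}$ be the hull of $J_\pi$. As $T$ is compact, $TF$ is closed, so it is the hull of a $T$-invariant closed ideal $J\subseteq J_\pi$. We have to show that no constituent $\sigma$ of $\pi$ lies in $TF$.

Otherwise $tJ_\pi\subseteq\ker\sigma$ for some $t\in T$. Since $tJ_\pi$ is $\Gamma$-invariant, it is contained in $I:=\ker\pi$, and therefore $tI\subseteq I$. The set of all $t'\in T$ with $t'I\subseteq I$ is a closed subsemigroup of a compact group, hence a group. Thus $J_\pi\subseteq t^{-1}I\subseteq I$, contrary to the assumption.
\end{proof}

The next proposition contains the main estimate. We identify automorphisms of a simply connected group with those of its Lie algebra.

\begin{prop}\label{prop:key}
Let $B$ be a simply connected Lie group, $\fr$ the radical of $\fb$, and $\fc\subseteq\fb$ a central subspace. Assume that $\fb/\fr$ is compact. Let
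\[ \Ad(B)\subseteq\Gamma_1\subseteq\Gamma\subseteq\Aut(\fb)_0 \]
be groups such that $\Gamma/\Ad(B)$ is abelian, $\Gamma$ preserves $\fc$ and is distal on $\fr/\fc$, and $\Gamma_1$ acts trivially on $\fc$. Let $\pi_1$ be the direct sum of the elements of an orbit $\Gamma_1\sigma\subseteq\widehat B$. If $\pi_1(C^*(B))$ contains a non-zero compact operator, then
\[ N_{\gamma\pi_1}(R)\ll R^{\dim\fb-\dim\fc}\quad\text{uniformly in }\gamma\in\Gamma. \]
\end{prop}

\begin{proof}
{\it Step 1: Enlarging $B$.} We use the semisimple splitting of the radical (cf.\ \cite{AG66}). Note that $\Gamma_1$ is distal on $\fb$, because $\Aut(\fb/\fr)$ is compact. Let $B_\fr$ be the radical of $B$ and $A$ the identity component of the Zariski closure of $\Ad(B_\fr)$. This is a solvable distal normal subgroup of $\Aut(\fb)$, so $A=U_A\rtimes T$ with $U_A$ unipotent and $T$ a torus.

The group $\Ad(B_\fr)$, and hence $A$, acts trivially on $\fb/\fr$ and on $\Der(\fb)/\ad\fr$. In particular $[\fa,\fa]\subseteq\ad\fr$. The image of $\Ad(B_\fr)$ in the vector group $A/T[A,A]$ is connected and Zariski dense, hence everything. Together with complete reducibility of $T$, this gives
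\begin{equation}\label{eq:der}
\fa=\ad\fr+\ft,\qquad\Der(\fb)=\ad\fr+\Der(\fb)^T.
\end{equation}

The connected group $\Aut(\fb)_0$ acts trivially on the torus $A/U_A$. So the map $\fr\to\fa/\fu_A\cong\ft$ is $\Aut(\fb)_0$-invariant and vanishes on $[\fb,\fr]=\fr\cap[\fb,\fb]$. Extending it by zero on $[\fb,\fb]$ and integrating, we obtain an $\Aut(\fb)_0$-invariant homomorphism $p\colon B\to\ft$. Put
\[ H:=B\rtimes T,\qquad M:=\{(b,\exp(-p(b))):b\in B_\fr\}. \]
Then $M$ is the intersection of the normal subgroup $B_\fr\rtimes T$ with the kernel of the homomorphism $(b,t)\mapsto t\exp p(b)$. Thus $M$ is closed, normal, cocompact and simply connected. Its Lie algebra is
\[ \fm=\{x\in\fr+\ft:\ad x|_\fb\in\fu_A\}\supseteq\fc. \]
Since $[\fh,\fh]\subseteq\fb$, the group $M$ is nilpotent.

For $\lambda\in\ft^*$, define a character of $H$ by $y_\lambda(b,t):=e^{i\lambda(p(b))}$. We regard each $\chi\in\widehat T$ as a character of $H$ which is trivial on $B$. If $\dd\chi=i\lambda$, then
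\begin{equation}\label{eq:nat}
\chi^\natural:=\chi\,y_\lambda\quad\text{is trivial on }M.
\end{equation}

{\it Step 2: The automorphisms.} The centralizer $\cZ$ of $T$ in $\Aut(\fb)_0$ acts on $H$ by $\gamma(b,t)=(\gamma b,t)$. It preserves $M$ and fixes all $y_\lambda$ and $\chi$, and $\fm\cong\fr$ as a $\cZ$-module. By \eqref{eq:der}, $\Aut(\fb)_0=\Ad(B)\cZ$. With $\Gamma':=\Gamma\cap\cZ$ and $\Gamma_1':=\Gamma_1\cap\cZ$, we thus have $\Gamma=\Ad(B)\Gamma'$ and $\Gamma_1=\Ad(B)\Gamma_1'$.

Let $D=U\rtimes K$ be the identity component of the Zariski closure of $\Gamma_1'$, with $U$ unipotent and $K$ compact. The group $\Gamma_2:=\Gamma_1'\cap D$ has finite index in $\Gamma_1'$. Hence $\pi_1$ is a finite sum of $\Gamma'$-translates of
\[ \pi_2:=\bigoplus_{\sigma'\in\Gamma_2\sigma}\sigma', \]
and it suffices to estimate $N_{\gamma\pi_2}$ uniformly in $\gamma\in\Gamma'$. By Lemma~\ref{lem:ideal} (with trivial compact group), $\pi_1$ has enough compact operators, and so does $\pi_2$.

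We claim that
\begin{equation}\label{eq:inner}
\text{$[\gamma,d]$ is an inner automorphism of $H$ for $\gamma\in\Gamma'\cup D$ and $d\in D$.}
\end{equation}
Indeed, $[\Gamma',\Gamma']\subseteq\Ad(B)$, so $[\gamma,d]$ lies in the Zariski closure $\overline B$ of $\Ad(B)$, whose Lie algebra is $\ad\fb+\ft$. As $D$ is connected, it lies in $(\overline B\cap\cZ)_0$. This group has Lie algebra $\ad(\fb^T)+\ft$, so it acts on $H$ by conjugations with elements centralizing $T$. This proves \eqref{eq:inner}.

In particular, each element of $[\fu,\fu]$ acts on $\fh$ as $\ad x$ for some $x\in\fh$ with $\ad x|_\fb$ nilpotent. The image of $x$ in the compact semisimple algebra $\fh/(\fr+\ft)$ vanishes, and hence $x\in\fm$. Therefore
\begin{equation}\label{eq:innerM}
[U,U]\text{ acts on $M$ by inner automorphisms of $M$.}
\end{equation}

{\it Step 3: A discrete group of representations.} We realize $\Pi:=\Ind_B^H\pi_2$ on $L^2(T,\cH_{\pi_2})$, where $T$ acts by translations and $(\Pi(b)F)(t)=\pi_2(t^{-1}bt)F(t)$. Choose a $T$-invariant scalar product on $\fh$ with $\fb\perp\ft$. Then the Laplacian of $\Pi$ is the sum of the Laplacians of $T$ and of $\pi_2$ on $L^2(T)\otimes\cH_{\pi_2}$. The same applies to $\gamma\Pi=\Ind_B^H\gamma\pi_2$, so that
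\begin{equation}\label{eq:gain}
R^{\dim T}N_{\gamma\pi_2}(R)\ll N_{\gamma\Pi}(\sqrt2R)\quad\text{uniformly in }\gamma\in\Gamma'.
\end{equation}

Let $J\subseteq C^*(B)$ be the ideal provided by Lemma~\ref{lem:ideal} for $T$, $\Gamma_2$ and $\pi_2$. For $f\in C(T)$ and $a\in J$, the operator $\Pi(f)\Pi(a)\in\Pi(C^*(H))$ has a continuous kernel on $T\times T$ with values in $K(\cH_{\pi_2})$, so it is compact. The ranges of these operators span a dense subspace. Thus $\Pi$ has enough compact operators, and its set $\Sigma$ of constituents is a discrete subspace of $\widehat H$.

By the Imprimitivity Theorem, $H$ and the multiplication operators by the $\chi\in\widehat T$ together act irreducibly on the space of $\Ind_B^H\sigma$. These operators permute the isotypic components by twisting with $\chi$. It follows that $\Sigma$ is a single orbit of $\Gamma_2\times\widehat T$. As $\Pi$ is invariant under this group, all its constituents have the same finite multiplicity.

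Fix $\tau\in\Sigma$. Since $M$ is of type I, normal and cocompact, Mackey's theory gives a coadjoint orbit $\cO\subseteq\fm^*$ with $\tau\subseteq\Ind_M^H\rho_\cO$ (see \cite[\S2.2]{BE21}). The measure $\mu_\cO$ is tempered, so $N_\tau$ is finite by Lemma~\ref{lem:kir}. Hence $\tau$ is CCR and is a closed point of $\widehat H$. The Lie group $\mathcal G:=D\times\ft^*\times\widehat T$ acts continuously on $\widehat H$ by
\[ (d,\lambda,\chi)\cdot\tau':=d\tau'\otimes y_\lambda\chi^\natural. \]
By \eqref{eq:inner}, its commutator group acts trivially, and its action commutes with that of $\Gamma'$. So $\cA:=\mathcal G/\mathcal G_\tau$ is an abelian Lie group which injects continuously into $\widehat H$. We identify it with the orbit of $\tau$. By \eqref{eq:nat}, $\Sigma$ is a subgroup of $\cA$. Being discrete in $\widehat H$, it is a {\it discrete subgroup} of $\cA$.

{\it Step 4: Counting.} The group $V:=U\times\ft^*$ acts on $\fm^*$ by the affine maps $(u,\lambda)\ell:=u\ell-i\,\dd y_\lambda|_\fm$. These permute the coadjoint orbits, and $v\tau\subseteq\Ind_M^H\rho_{v\cO}$. Together with the coadjoint action they define a unipotent affine action of $W:=M\rtimes V$. Stabilizers of such actions are connected, so the stabilizer $V_\cO$ of $\cO$ in $V$ is connected. By \eqref{eq:innerM}, $V/V_\cO$ is a vector group $\R^a$.

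The group $V_\cO$ permutes the countably many constituents of $\Ind_M^H\rho_\cO$. The stabilizer of $\tau$ in $V_\cO$ is thus closed and of countable index, hence open, hence equal to $V_\cO$. Therefore $x\tau$ and $x\cO$ are defined for $x\in\R^a$.

Let $\Omega\subseteq\cA$ be the image of the compact set $K\times[0,1]^a$, and fix $y\in[0,1]^a$. Then $\cA$ is covered by the sets
\[ \Omega\tau',\qquad\tau'\in\Theta_n:=\{(n+y)\tau\otimes\chi^\natural:\chi\in\widehat T\},\quad n\in\Z^a. \]
Each of them contains at most $|\Sigma\cap\Omega^{-1}\Omega|<\infty$ points of $\Sigma$. If $\tau''\in\Omega\tau'$ and $\gamma\in\Gamma'$, then $\gamma\tau''$ is obtained from $\gamma\tau'$ by an element of a fixed compact subset of $D\times\ft^*$, because $\gamma$ commutes with $\mathcal G$. By \eqref{eq:move}, $N_{\gamma\tau''}(R)\le N_{\gamma\tau'}(cR)$ for $R\ge1$ and a fixed $c$. Finally, by \eqref{eq:nat}, the set $\gamma\Theta_n$ consists of constituents of $\Ind_M^H\rho_{\gamma(n+y)\cO}$. With Lemma~\ref{lem:kir} and $k:=\dim\fm+1$ we obtain, uniformly in $\gamma$ and $y$,
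\begin{align*}
N_{\gamma\Pi}(R)&\ll\sum_{n\in\Z^a}N_{\Ind_M^H\rho_{\gamma(n+y)\cO}}(cR)\\
&\ll R^{\dim H/M}\sum_{n\in\Z^a}\int(1+|\gamma\ell|/R)^{-k}\,d\mu_{(n+y)\cO}(\ell).
\end{align*}
Integration over $y$ gives
\begin{equation}\label{eq:int}
N_{\gamma\Pi}(R)\ll R^{\dim H/M}\int(1+|\gamma\ell|/R)^{-k}\,d\nu(\ell),\qquad\nu:=\int_{\R^a}\mu_{x\cO}\,dx.
\end{equation}
Here $\nu$ is an invariant measure on the orbit $W\ell_0$, $\ell_0\in\cO$. This orbit lies in $\ell_0+E$ with $E:=(\fm/\fc)^*$, since $M$ and $U$ act trivially on $\fc$ and $\dd p$ vanishes on $\fc$.

Refine the lower central series of $\fm/\fc$ to a composition series for $\Gamma'$. The distal group $\Gamma'$, and hence $D$, preserves a scalar product on each factor. Therefore $U$ acts trivially on the factors, as does $M$. We use the dual series to decompose $E$ as in Lemma~\ref{lem:vol}, and we extend the scalar product from $E$ to $\fm^*$. Then $W$ acts on $\ell_0+E\cong E$ through $\mathcal U$. For $\gamma\in\Gamma'$, the map sending $x\in E$ to the orthogonal projection of $\gamma(\ell_0+x)$ onto $E$ belongs to $\mathcal T$. By Lemma~\ref{lem:vol}, the integral in \eqref{eq:int} is $\ll R^{\dim\fm-\dim\fc}$. Hence $N_{\gamma\Pi}(R)\ll R^{\dim H-\dim\fc}$ uniformly in $\gamma$, and \eqref{eq:gain} completes the proof.
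\end{proof}

The following theorem concerns a single representation. It does not require $G$ to be of type~I.

\begin{thm}\label{thm:single}
Let $G$ be a Lie group such that $G/G_0$ is abelian. Let $C$ be a torus which is normal in $G$ and central in $G_0$, and assume that $\Ad(G)$ is distal on $\fr/\fc$, where $\fc$ is the Lie algebra of $C$. If $\pi$ is an irreducible representation of $G$ and $\pi(C^*(G))$ contains a non-zero compact operator, then $N_\pi(R)\ll R^{\dim G}$.
\end{thm}

\begin{proof}
Dividing by $(C\cap\ker\pi)_0$, we may assume that the weights of $\pi|_C$ span $\fc^*$.

The compact dual group of $G/G_0$ acts on $C^*(G)$ by multiplication with characters. Averaging over it maps $C^*(G)$ onto its subalgebra $C^*(G_0)$. Lemma~\ref{lem:ideal}, with trivial $\Gamma$, yields an invariant ideal $J$ with $0\ne\pi(J)\subseteq K(\cH)$. If $0\le a\in J$ and $\pi(a)\ne0$, then the average $\bar a$ lies in $J\cap C^*(G_0)$, and $\pi(\bar a)\ne0$ by positivity and continuity. The essential subspace of $J_{\pi|_{G_0}}$ is thus non-zero. It is also $G$-invariant, so $\pi|_{G_0}$ has enough compact operators.

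By irreducibility, $\pi|_{G_0}$ is a finite multiple of the sum of the elements of one orbit $G\sigma_0\subseteq\widehat{G_0}$. Let $\chi\in\widehat C$ be the character by which $C$ acts in $\sigma_0$. As $G/G_0$ is abelian, the stabilizer $G_\chi$ fixes all elements of $G\chi$, so it acts trivially on $\fc$. The subgroup $G':=\Ad^{-1}(\Aut(\g)_0)$ has finite index in $G$. In view of \eqref{eq:move}, it suffices to estimate $\sum_{\sigma'\in G'\sigma_0}N_{\sigma'}(R)$.

Let $\fs$ be the sum of the non-compact simple factors of a Levi subalgebra. Each of them contains an $\mathfrak{sl}_2(\R)$-triple. Its diagonal element acts on $\fr/\fc$ diagonalizably with real eigenvalues, hence trivially by distality. So $\fs$ acts trivially on $\fr/\fc$ and on $\fc$, and therefore on $\fr$. It follows that $\g=\fs\oplus\fb$ is a sum of characteristic ideals, with $\fb/\fr$ compact.

Accordingly, $\widetilde G_0=S\times B$ and $\sigma_0=\sigma_S\boxtimes\sigma$. The group $G'$ acts on $S$ by inner automorphisms. Let $\Gamma$ and $\Gamma_1$ be the images of $G'$ and $G'_\chi$ in $\Aut(\fb)_0$, and let $\pi_1$ be the sum of the elements of $\Gamma_1\sigma$. The subrepresentation $\sigma_S\boxtimes\pi_1$ of $\pi|_{G_0}$ has a non-zero positive compact operator in its $C^*$-image. For a suitable unit vector $v$, the compression of this operator to $v\otimes\cH_{\pi_1}$ is non-zero. All such compressions lie in $\pi_1(C^*(B))$, as one sees on tensor products of $L^1$-functions. Thus Proposition~\ref{prop:key} applies.

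For $\chi'\in G'\chi$, the elements of $G'\sigma_0$ in which $C$ acts by $\chi'$ add up to $\sigma_S\boxtimes\gamma\pi_1$ for some $\gamma\in\Gamma$. They contribute to the sum only if $|\dd\chi'|\le R$, which leaves $O(R^{\dim\fc})$ points of the lattice $\widehat C$. By \eqref{eq:prod}, Lemma~\ref{lem:ss} and Proposition~\ref{prop:key},
\[ \sum_{\sigma'\in G'\sigma_0}N_{\sigma'}(R)\ll R^{\dim\fc}\,R^{\dim\fs}\,R^{\dim\fb-\dim\fc}=R^{\dim G}.\qedhere \]
\end{proof}

\section{Characterizing trace class Lie groups}\label{sec:2}

In this section $\fc$ is again the Lie algebra of the largest central torus of $G_0$. We first show that the eigenvalue condition is necessary. Recall that the CCR and the type~I property pass to quotients and to open subgroups, because they pass to quotients and subalgebras of $C^*$-algebras (\cite[4.2.4, 4.3.5]{Di77}).

\begin{lem}\label{lem:sd}
Let a Lie group $Q$ act linearly on a finite dimensional real vector space $V$. If $V\rtimes Q$ is CCR, then $Q$ is distal on $V$.
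\end{lem}

\begin{proof}
Otherwise there are $q\in Q$ and $0\ne\lambda\in V^*$ with $q^n\lambda\to0$. Let $\pi$ be the representation on the half-densities on $Q/Q_\lambda$ in which $Q$ acts by translations and $v\in V$ by multiplication with $xQ_\lambda\mapsto e^{i(x\lambda)(v)}$. These functions separate points, so they generate $L^\infty(Q/Q_\lambda)$, and $\pi$ is irreducible.

Fix $0\le\psi\in C_c(Q)$ with integral one for a left Haar measure. Let $\xi_n$ be the square root of the image of the density $\psi(x)\,dx$ under $x\mapsto xq^nQ_\lambda$. These are unit vectors. Their supports, viewed in $V^*$, shrink to the point $0\notin Q\lambda$, so $\xi_n\to0$ weakly. From $(\sqrt s-\sqrt t)^2\le|s-t|$ we get
\[ \|\pi(y)\xi_n-\xi_n\|^2\le\|\psi(y^{-1}\,\cdot)-\psi\|_1\quad\text{for }y\in Q. \]
Since the supports also stay bounded in $V^*$, we have $\sup_n\|\pi(g)\xi_n-\xi_n\|\to0$ as $g\to\1$ in $V\rtimes Q$. Hence some test function $f$ satisfies $\|\pi(f)\xi_n\|\ge\frac12$ for all $n$, and $\pi(f)$ is not compact.
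\end{proof}

\begin{prop}\label{prop:nec}
If the Lie group $G$ is CCR, then $\Ad(G)$ is distal on $\fr/\fc$.
\end{prop}

\begin{proof}
Let $g\in G$. We may replace $g$ by a positive power and $G$ by the open subgroup $\langle g\rangle G_0$. So we may assume that $\Ad(G)$ lies in the identity component $D\subseteq\Aut(\g)_0$ of its Zariski closure. Let $\fz$ be the center of $\g$. It suffices to show that $g$ is distal on
\[ \text{(a) }\ \fr/\fz,\qquad\text{(b) }\ \fz\cap[\g,\g],\qquad\text{(c) }\ \g/([\g,\g]+\fc), \]
because the last space contains $\fz/(\fz\cap[\g,\g]+\fc)$.

(a) The group $\Ad(G_0)$, and hence its Zariski closure, acts trivially on $\Der(\g)/\ad\g$. The Lie algebra $\fd$ is the sum of the Lie algebra of this closure and the abelian Lie algebra of the Zariski closure of $\langle\Ad g\rangle$. Thus $[\fd,\fd]\subseteq\ad\g$.

Write $D=U\rtimes L$ with $U$ the unipotent radical and $L$ reductive, and put $V:=\fu/([\fu,\fu]+\fu^L)$. Then $V=[\fl,V]$, so the image of the natural homomorphism $G\to D\to V\rtimes L$ contains $V$. The quotient of $G$ by its kernel is therefore a Lie group of the form $V\rtimes Q$. By Lemma~\ref{lem:sd}, $g$ is distal on $V$. Hence it is distal on $\fu/[\fu,\fu]$, and then on the nilpotent algebra $\fu$.

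If $\fn$ is the largest nilpotent ideal of $\g$, then $\fn/\fz\cong\ad\fn\subseteq\fu$. Moreover, $\Aut(\g)_0$ acts trivially on $\fr/\fn$, since derivations map $\fr$ into $\fn$. This proves (a).

(b) For a Levi subalgebra $\fs$ we have $\fr\cap[\g,\g]=[\fs,\fr]+[\fr,\fr]$. The quotient of this space by $[\fr,\fr]$ has no non-zero $\fs$-fixed vector. So $\fz\cap[\g,\g]$ is contained in $[\fr,\fr]$, which is a quotient of $\bigwedge^2(\fr/\fz)$. Now (b) follows from (a).

(c) Let $\Lambda$ be the kernel of $\widetilde G_0\to G_0$, and let $F$ be the span of its image under the canonical homomorphism $\widetilde G_0\to\g/[\g,\g]$. The vector group $V':=(\g/[\g,\g])/F$ is a quotient of $G_0$ by a characteristic subgroup. If $G/G_0$ is finite, a power of $g$ acts trivially on $V'$. Otherwise $V'\rtimes\Z$ is a quotient of $G$, and $g$ is distal on $V'$ by Lemma~\ref{lem:sd}.

The connected group $\Aut(\g)_0$ acts trivially on the group of components of the center of $\widetilde G_0$. For $\lambda\in\Lambda$ we therefore have $g(\lambda)\lambda^{-1}=\exp X\in\Lambda$ with some $X\in\fz$. Then $\exp_GX=\1$, so $X\in\fc$. Thus $g$ acts trivially on $F$ modulo the image of $\fc$, and (c) follows.
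\end{proof}

\begin{thm}\label{thm:main}
For a Lie group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $N_\pi(R)=O(R^{\dim G})$ for every $\pi\in\widehat G$.
\item[\rm(ii)] For $m=\dim G+2$, every $\pi\in\widehat G$ maps $C_c^m(G)$ continuously into $B_1(\cH)$.
\item[\rm(iii)] $G$ is trace class.
\item[\rm(iv)] $G$ is CCR.
\item[\rm(v)] $G$ is of type I and $\Ad(G)$ is distal on $\fr/\fc$.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Choose $k$ with $\dim G<2k\le\dim G+2$. By (i), the first factor in
\[ \pi(f)=(\1-\overline{\dd\pi(\Delta)})^{-k}\,\pi\big((\1-\Delta)^kf\big),\qquad f\in C_c^{2k}(G), \]
is trace class. This gives (ii), as in the proof of \cite[Thm.~1.3]{DNSZ15}.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold by definition.

(iv) $\Rightarrow$ (v): CCR groups are of type I, and Proposition~\ref{prop:nec} applies.

(v) $\Rightarrow$ (i): The discrete group $G/G_0$ is of type I, hence virtually abelian by Thoma's Theorem \cite{Th68}. Choose an open normal subgroup $G'$ of finite index with $G'/G_0$ abelian. For $\pi\in\widehat G$, the restriction $\pi|_{G'}$ is a finite sum of irreducible representations. As $G'$ is of type I, the $C^*$-image of each of them contains the compact operators (\cite[Thm.~9.1]{Di77}). Now (i) follows from Theorem~\ref{thm:single}.
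\end{proof}

\begin{rem}
(a) The Schr\"odinger representation of a Heisenberg group $G$ has $N_\pi(R)\asymp R^{\dim G-1}$. So the exponent in (i) cannot be lowered by more than one.

(b) The quotient by $\fc$ in (v) is needed. For a hyperbolic automorphism of $\T^2$, the group $\T^2\rtimes\Z$ is trace class, but it is not distal on $\fr$.
\end{rem}

\subsection*{Application to characters and unimodularity}

\begin{cor}\label{cor:char}
Let $(\pi,\cH)$ be an irreducible representation of a CCR Lie group $G$. Then $\theta_\pi$ is a distribution of order at most $\dim G+2$, the space $\cH^\infty$ of smooth vectors is nuclear, and every bounded operator with range in $\cH^\infty$ is trace class.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(ii). The other two hold for all trace class representations by \cite[Props.~1.6, 1.11]{DNSZ15}.
\end{proof}

\begin{cor}\label{cor:pro}
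Let $G$ be a $\sigma$-compact locally compact group with arbitrarily small compact normal subgroups $N$ for which $G/N$ is a Lie group; for instance, a Lie group or an almost connected group. Then $G$ is trace class if and only if it is CCR, and in this case it is unimodular.
\end{cor}

\begin{proof}
Let $G$ be CCR and $\pi\in\widehat G$. The spaces of $N$-fixed vectors are invariant and have dense union, so $\pi$ factors through some $G/N$. This Lie group is CCR, hence trace class. Integration over $N$ maps test functions to test functions, so $\pi$ is trace class.

As $N$ is compact, it suffices to prove unimodularity for Lie groups. The determinant of $\Ad(g)$ has modulus one on $\fr/\fc$ by Proposition~\ref{prop:nec}. The same holds on $\fc$, where a lattice is preserved, and on $\g/\fr$, where the Killing form is preserved.
\end{proof}

\section{CCR without the trace class property}\label{sec:3}

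We first observe that Theorem~\ref{thm:main} cannot be proved one representation at a time.

\begin{ex}\label{ex:rep}
The unitary operators
\[ f(t,y)\mapsto e^{i(c_1+c_2t+c_3e^t+c_4y)}f(t+a,\,y+be^t),\qquad a,b,c_j\in\R, \]
form a representation $\pi$ of a six-dimensional exponential solvable Lie group on $L^2(\R^2)$. It is irreducible, because the multipliers generate $L^\infty(\R^2)$ and the substitutions act transitively. For the obvious basis of the Lie algebra,
\[ q_\pi(f)=\int_{\R^2}|\partial_tf|^2+e^{2t}|\partial_yf|^2+(1+t^2+e^{2t}+y^2)|f|^2\,dt\,dy. \]
Rellich's Lemma shows that $N_\pi$ is finite, so $\pi$ is CCR. Fix $0\ne\varphi\in C_c^\infty(0,1)$. On the span of the functions
\[ \varphi(t+R)\sin(\pi jy)\1_{[0,1]}(y),\qquad1\le j\le e^R, \]
we have $q_\pi(f)\le c^2R^2\|f\|^2$ with $c$ independent of $R\ge1$. Thus $N_\pi(cR)\ge\lfloor e^R\rfloor$, and $\pi$ is not trace class.
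\end{ex}

We now construct a CCR {\it group} which is not trace class. In the proof of Theorem~\ref{thm:single}, all weights of the central torus contributed a uniformly bounded amount. We shall arrange for the weights of a solenoid to have exponentially growing multiplicities instead.

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, regarded as a discrete group, and let $\Gamma$ be its group of units. Each $m\in\Z_{(2)}$ has a parity, so $(\pm1)^m$ is defined.

\begin{lem}\label{lem:local}
For every odd prime $p$, there are a profinite group $O_p$ of derived length at most $5$, an open subgroup $K_p$, a continuous action $\alpha$ of $\Z_p^\times$ on $O_p$, and a homomorphism $m\mapsto\eta_p^m$ from $\Z_{(2)}$ to the character group of $K_p$, with the following properties:
\begin{itemize}
\item[\rm(a)] Each $\alpha_t$ preserves every double coset of $K_p$, and $O_p$ has arbitrarily small $\alpha$-invariant open normal subgroups. For $t\in\Gamma$ with $|t|_p=1$, we have $\eta_p^m\circ\alpha_t=\eta_p^{mt}$.
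\item[\rm(b)] If $m=0$ or $|m|_p=1$, then $\Ind_{K_p}^{O_p}\eta_p^m$ is multiplicity free.
\item[\rm(c)] There is an irreducible representation $\sigma_p$ of $O_p$ whose restriction to $K_p$ contains $\eta_p^1$ once and $\eta_p^p$ with multiplicity $2^p$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to construct data $O,K,\alpha,\eta^m,\sigma$ with multiplicity $2$ in (c), and then to take their $p$-fold direct products.

Let $\mu\subseteq\Z_p^\times$ be the group of $(p-1)$st roots of unity and $F:=\Z_p\rtimes\mu$. We regard the characters $\theta$ of $\mu$, in particular the quadratic character $\epsilon$, as characters of $F$. Let $\rho$ be the irreducible representation of dimension $p-1$ of $F/p\Z_p$, the affine group of $\mathbb F_p$. It satisfies $\rho\otimes\epsilon\cong\rho$.

Put $P:=(F\times F)\rtimes\langle r\rangle$, where the involution $r$ exchanges the factors. Let $\kappa$ be the character of $P$ with $\kappa(x,y)=\epsilon(x)\epsilon(y)$ and $\kappa(r)=1$. We define
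\begin{gather*}
O:=(P\times\{\pm1\})\rtimes\langle s\rangle,\qquad s^2=\1,\quad s(x,z)s^{-1}=(x,\kappa(x)z),\\
K:=K_1\times K_2\times\{\pm1\},\qquad K_1:=\Z_p\subseteq F,\quad K_2:=p\Z_p\rtimes\mu\subseteq F,\\
\eta^m(a,y,z):=\psi(ma/p)\,z^m,
\end{gather*}
where $\psi$ is a character of $\Q_p$ with kernel $\Z_p$. The automorphism $\alpha_t$ multiplies both copies of $\Z_p$ by $t$ and fixes $\mu\times\mu$, $r$, $s$ and $\{\pm1\}$.

(a) Only the assertion on double cosets needs proof. As $O/\{\pm1\}=P\times\langle s\rangle$, it suffices to consider $K_1\times K_2$ in $P$. Since $K_1$ is normal in $F$ and $K_1K_2=F$, the set $(F\times F)r$ is a single double coset. The remaining ones are products of double cosets in $F$. These are preserved, because $\alpha_t$ acts trivially on $F/K_1$ and the only double cosets of $K_2$ are $K_2$ and its complement.

(b) We have $\Ind_{K_2}^F1=1\oplus\rho$. Further, $\Ind_{K_1}^F\psi(m\,\cdot/p)$ is $\rho$ if $|m|_p=1$, and $\bigoplus_\theta\theta$ if $|m|_p<1$. Write $[\tau,\tau']:=\Ind_{F\times F}^P\tau\boxtimes\tau'$, and let $\rho^\pm$ be the extensions of $\rho\boxtimes\rho$ to $P$ in which $r$ acts by $\pm$ the flip. Then
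\begin{equation}\label{eq:list}
\Ind_{K_1\times K_2}^P\eta^m\cong
\begin{cases}
[\rho,1]\oplus\rho^+\oplus\rho^-&\text{if }|m|_p=1,\\[2pt]
\bigoplus_\theta\big([\theta,1]\oplus[\theta,\rho]\big)&\text{if }|m|_p<1.
\end{cases}
\end{equation}
Here $[1,1]$ is the sum of two distinct characters, all other summands are irreducible, and both lists are multiplicity free. This proves (b) for even $m$, since then the representation factors through $P\times\langle s\rangle$.

Now let $m$ be odd with $|m|_p=1$. We extend representations of $P$ to $P\times\{\pm1\}$ by letting $z$ act as the scalar $z$. Conjugation by $s$ then sends $\tau$ to $\tau\otimes\kappa$. If $u$ intertwines $\rho$ and $\rho\otimes\epsilon$, then $u\otimes u$ commutes with the flip, so $\rho^\pm\otimes\kappa\cong\rho^\pm$. Each of $\rho^\pm$ therefore induces to the sum of its two inequivalent extensions to $O$. On the other hand, $[\rho,1]\otimes\kappa\cong[\rho,\epsilon]\not\cong[\rho,1]$, so $[\rho,1]$ induces to an irreducible representation $\sigma$ of $O$. These five representations are pairwise inequivalent, which proves (b).

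(c) We have $\sigma|_P=[\rho,1]\oplus[\rho,\epsilon]$, and $z$ acts in $\sigma$ as the scalar $z$. One of the two summands occurs in the first line of \eqref{eq:list}, and both occur in the second. Since $1$ and $p$ are odd, Frobenius reciprocity shows that $\sigma|_K$ contains $\eta^1$ once and $\eta^p$ twice.
\end{proof}

\begin{thm}\label{thm:counter}
There exists a second countable solvable locally compact group $G$, whose identity component is a one-dimensional solenoid, which is CCR but not trace class.
\end{thm}

\begin{proof}
{\it The group.} Let $X$ be the compact dual of $\Z_{(2)}$, a one-dimensional solenoid. The group $\Gamma$ acts on it by $\langle m,t\cdot c\rangle=\langle mt,c\rangle$. Define continuous homomorphisms $\eta_p\colon K_p\to X$ by $\langle m,\eta_p(k)\rangle=\eta_p^m(k)$. For a finite set $S$ of odd primes, consider the compact group
\[ L_S:=X\times\prod_{p\in S}O_p\times\prod_{p\notin S}K_p. \]
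For $S\subseteq S'$, we embed $L_S$ as an open subgroup of $L_{S'}$ by
\begin{equation}\label{eq:emb}
(c,x)\mapsto\Big(c\prod_{p\in S'\setminus S}\eta_p(x_p)^{-1},\,x\Big).
\end{equation}
Let $L$ be the union of the $L_S$. Then $X$ is central in $L$, and $L/X$ is the restricted product of the $O_p$ with respect to the $K_p$.

For $t\in\Gamma$, put $t_p:=t|t|_p\in\Z_p^\times$. If $S$ contains all odd primes with $|t|_p\ne1$, we define an automorphism of $L_S$ by
\[ \beta_t(c,x):=\big(t\cdot c,(\alpha_{t_p}x_p)_p\big). \]
By Lemma~\ref{lem:local}(a), these automorphisms are compatible with \eqref{eq:emb}, so they define an action of $\Gamma$ on $L$. The group $G:=L\rtimes_\beta\Gamma$ is second countable and solvable, and $G_0=X$.

{\it $G$ is CCR.} Let $\pi\in\widehat G$. It suffices to show that every irreducible representation $\delta$ of the compact open subgroup $L_\emptyset$ has finite multiplicity in $\pi$. Indeed, $C(L_\emptyset)$ then acts by compact operators, and it contains an approximate identity of $L^1(G)$.

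Suppose that $X$ acts in $\delta$ by $m\in\Z_{(2)}$. We choose $S$ and $\alpha$-invariant open normal subgroups $K_p'\subseteq\ker\eta_p^m$ of $O_p$, $p\in S$, such that $\delta$ is trivial on
\[ K':=\prod_{p\in S}K_p'\times\prod_{p\notin S}K_p. \]
If $m\ne0$, we also require $|m|_p=1$ for $p\notin S$. Let $e\in C_c(G)$ be the projection associated with the character $(c,k)\mapsto\langle m,c\rangle$ of $X\times K'\subseteq L_\emptyset$. The $\delta$-isotypic subspace lies in $\pi(e)\cH$.

In the coordinates of $L_{S'}$, $S'\supseteq S$, this character is $\langle m,c\rangle\prod_{p\in S'\setminus S}\eta_p^m(k_p)$. Computing $eC(L_{S'})e$ factor by factor and taking the union over $S'$, we get
\[ eC_c(L)e\cong\mathcal F\otimes\mathcal C,\qquad\mathcal F:=\bigotimes_{p\in S}\C[O_p/K_p'],\quad\mathcal C:=\bigotimes_{p\notin S}\cH(O_p,K_p,\eta_p^m). \]
Here $\cH(O_p,K_p,\eta_p^m)$ is the Hecke algebra of the character $\eta_p^m$, and the infinite tensor product is taken with respect to the units. The algebra $\mathcal F$ is finite dimensional, and $\mathcal C$ is commutative by Lemma~\ref{lem:local}(b).

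If $m\ne0$, then $mt\ne m$ for $t\ne1$, so $eC_c(G)e=eC_c(L)e$. If $m=0$, then $\Gamma$ fixes $e$, and $eC_c(G)e$ is the algebraic crossed product $(\mathcal F\otimes\mathcal C)\rtimes\Gamma$. The abelian group $\Gamma$ fixes $\mathcal C$ pointwise by Lemma~\ref{lem:local}(a), and a subgroup of finite index fixes $\mathcal F$ pointwise. In both cases $eC_c(G)e$ is a finitely generated module over its center. It acts topologically irreducibly on $\pi(e)\cH$ if this space is non-zero, and its center then acts by scalars. Hence $\pi(e)\cH$ is finite dimensional.

{\it $G$ is not trace class.} Define irreducible representations of the $L_S$ by
\[ \sigma_S(c,x):=\langle1,c\rangle\bigotimes_{p\in S}\sigma_p(x_p). \]
Let $\xi_p$ be a unit vector in $\sigma_p$ on which $K_p$ acts by $\eta_p^1$. By \eqref{eq:emb}, the isometries $v\mapsto v\otimes\xi_p$ from $\sigma_S$ to $\sigma_{S\cup\{p\}}$ are $L_S$-equivariant. The inductive limit is an irreducible representation $\sigma$ of $L$. The representations $\sigma\circ\beta_t$, $t\in\Gamma$, are pairwise inequivalent, since $X$ acts in $\sigma\circ\beta_t$ by the character $t$. Therefore $\pi:=\Ind_L^G\sigma$ is irreducible.

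For $n\in\mathbb N$, let $E_n$ be the projection onto the subspace of $\cH_\pi$ on which $L_\emptyset$ acts by $(c,k)\mapsto\langle n,c\rangle$. For an odd prime $p$, the restriction of $\pi$ to $L_{\{p\}}$ contains $\sigma_{\{p\}}\circ\beta_p$. As $p|p|_p=1$, this representation is given on $L_\emptyset$ by
\[ (c,k)\mapsto\langle p,c\rangle\,\eta_p^p(k_p)^{-1}\sigma_p(k_p). \]
By Lemma~\ref{lem:local}(c), $E_p$ has rank at least $2^p$. The function
\[ f(c,k):=\sum_{n\ge1}2^{-n}\overline{\langle n,c\rangle}\quad\text{on }L_\emptyset \]
is the pullback of a smooth function on the quotient $\T$ of $L_\emptyset$ defined by $\langle1,c\rangle$. Extended by zero, it is a test function on $G$. If $L_\emptyset$ has measure one, then $\pi(f)=\sum_n2^{-n}E_n$, and this positive operator has trace at least $\sum_p1=\infty$.
\end{proof}

\section{Relation to literature on trace class groups}

The result closest to Theorem~\ref{thm:main} is due to Bekka and Echterhoff \cite{BE21}. Completing work of Lipsman \cite{Li75}, they show that an algebraic group over a local field of characteristic zero is trace class if and only if it is CCR, and that this happens precisely when a Levi factor acts on the unipotent radical through a compact group. This includes van Dijk's conjecture in \cite{vD19}. In the archimedean case their criterion is condition (v), as real algebraic groups are of type~I. They also note that the two properties agree for totally disconnected groups. Together with Corollary~\ref{cor:pro}, this might suggest that they always agree, which Theorem~\ref{thm:counter} disproves. The use of commutative Hecke algebras in its proof is borrowed from the standard treatment of adelic groups.

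For connected groups, the description of the CCR property in Theorem~\ref{thm:main}(v) goes back to Auslander and Moore \cite{AM66} in the solvable case, and to Moore and Rosenberg \cite{MR76} and Pukanszky \cite{Pu78} in general. We do not use these results. Character formulas for connected groups with cocompact radical were obtained by Khalgui \cite{Kh81}, and the relation between closed and tempered coadjoint orbits was studied by Charbonnel \cite{Ch90}. The orbit method may well give another route to (v) $\Rightarrow$ (iii) for connected groups. Example~\ref{ex:rep} reflects the difference between closed and tempered orbits, and we claim no priority for this phenomenon. Our argument uses the orbit method only for nilpotent groups, and this is what allows infinitely many components and gives the exponent $\dim G$.

\subsection*{The questions of Deitmar and van Dijk}

Besides asking for a criterion, \cite{DD16} lists further questions at the end of its Section~4. Corollary~\ref{cor:pro} answers the one on unimodularity for Lie groups and almost connected groups. We do not treat it for general locally compact groups.

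Another question is whether a connected Lie group is trace class exactly when it has closed orbits in the dual of its unipotent radical. If, for a non-algebraic group, this radical is read as the nilradical, then the condition is not sufficient. In Dixmier's group \cite{Di61}, the three-dimensional Heisenberg group acts on $\C^2$ by $(x,y,z)\cdot(u,v)=(e^{ix}u,e^{iy}v)$. The semidirect product has compact orbits in the dual of its nilradical $\R\times\C^2$, but it is not of type~I. As its adjoint action is distal, this group also shows that the type~I hypothesis in Theorem~\ref{thm:main}(v) cannot be dropped.

\begin{thebibliography}{DNSZ15}

\bibitem[AG66]{AG66} L.~Auslander and L.~W.~Green, {\it $G$-induced flows}, Amer. J. Math. {\bf 88} (1966), 43--60.

\bibitem[AM66]{AM66} L.~Auslander and C.~C.~Moore, {\it Unitary representations of solvable Lie groups}, Mem. Amer. Math. Soc. {\bf 62} (1966).

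\bibitem[BE21]{BE21} B.~Bekka and S.~Echterhoff, {\it On unitary representations of algebraic groups over local fields}, Represent. Theory {\bf 25} (2021), 508--526.

\bibitem[Ch90]{Ch90} J.-Y.~Charbonnel, {\it Orbites ferm\'ees et orbites temp\'er\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 23} (1990), 123--149.

\bibitem[CG74]{CG74} J.-P.~Conze and Y.~Guivarc'h, {\it Remarques sur la distalit\'e dans les espaces vectoriels}, C. R. Acad. Sci. Paris S\'er. A {\bf 278} (1974), 1083--1086.

\bibitem[CG90]{CG90} L.~Corwin and F.~P.~Greenleaf, {\it Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press, 1990.

\bibitem[DD16]{DD16} A.~Deitmar and G.~van Dijk, {\it Trace class groups}, J. Lie Theory {\bf 26} (2016), 269--291.

\bibitem[vD19]{vD19} G.~van Dijk, {\it Note on trace class groups}, arXiv:1904.11789.

\bibitem[DNSZ15]{DNSZ15} G.~van Dijk, K.-H.~Neeb, H.~Salmasian and C.~Zellner, {\it On the characterization of trace class representations and Schwartz operators}, arXiv preprint, December 2015.

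\bibitem[Di61]{Di61} J.~Dixmier, {\it Sur le rev\^etement universel d'un groupe de Lie de type I}, C. R. Acad. Sci. Paris {\bf 252} (1961), 2805--2806.

\bibitem[Di77]{Di77} J.~Dixmier, {\it $C^*$-Algebras}, North-Holland, 1977.

\bibitem[HC54]{HC54} Harish-Chandra, {\it Representations of semisimple Lie groups III}, Trans. Amer. Math. Soc. {\bf 76} (1954), 234--253.

\bibitem[Kh81]{Kh81} M.~S.~Khalgui, {\it Sur les caract\`eres des groupes de Lie \`a radical cocompact}, Bull. Soc. Math. France {\bf 109} (1981), 331--372.

\bibitem[Ki62]{Ki62} A.~A.~Kirillov, {\it Unitary representations of nilpotent Lie groups}, Russian Math. Surveys {\bf 17}:4 (1962), 53--104.

\bibitem[Li75]{Li75} R.~L.~Lipsman, {\it The CCR property for algebraic groups}, Amer. J. Math. {\bf 97} (1975), 741--752.

\bibitem[MR76]{MR76} C.~C.~Moore and J.~Rosenberg, {\it Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. {\bf 22} (1976), 204--224.

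\bibitem[Pu78]{Pu78} L.~Pukanszky, {\it Unitary representations of Lie groups with cocompact radical and applications}, Trans. Amer. Math. Soc. {\bf 236} (1978), 1--49.

\bibitem[Th68]{Th68} E.~Thoma, {\it Eine Charakterisierung diskreter Gruppen vom Typ I}, Invent. Math. {\bf 6} (1968), 190--196.

\end{thebibliography}

\end{document}
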